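# Excitation families and their frequency ordering in highly anisotropic Bose–Einstein condensates at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the family classification of condensate excitations from the full Bogoliubov–de Gennes equations, for highly prolate and highly oblate traps and any repulsive interaction strength. Modes with frequencies of the order of the strong trap frequency are matched one to one with the family numbers $(f,n_{\rm r})$ of Penckwitt and Ballagh, with an error smaller than the mean level spacing. We obtain a quantization rule that replaces their harmonic oscillator model. That model is shown to underestimate, at every interaction strength, the number of modes preceding the first radial mode. In the Thomas–Fermi limit the missing factor is 2.54 for prolate traps and 1.80 for oblate traps.

## 1. Introduction

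The collective modes of a cold trapped condensate are governed by the Bogoliubov–de Gennes (BdG) equations. In a cylindrically symmetric trap these equations do not separate, and only the magnetic quantum number and the parity are exact. Further quantum numbers exist in the ideal gas, and in the hydrodynamic limit [1], where Fliesser *et al* [2] found a separation of variables. Between these limits the classical quasiparticle motion can be chaotic [2].

Hutchinson and Zaremba [3] nevertheless observed that numerically computed modes fall into families. Penckwitt and Ballagh [4] extended this to a classification by two numbers $(f,n_{\rm r})$, read from the nodal pattern. They found that in highly anisotropic traps the spectrum begins with a sequence of $(f,0)$ modes, and they estimated its length by omitting the condensate from the BdG equations. The estimate deteriorated with increasing interaction, especially in prolate traps.

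Other work has treated the branches of a uniform cylindrical condensate, hydrodynamically [5] and numerically [6], and these branches have been observed [7]. Long-wavelength modes of deformed traps are described in [8], and a WKB quantization for spherical traps in [9]. To our knowledge, neither the classification nor an ordering law has been derived for the full equations in an anisotropic trap.

In this paper we derive both when the ratio $\epsilon$ of the weak to the strong trap frequency is small. We show that the BdG problem decouples into one scalar equation for each $n_{\rm r}$, with frequency errors $O(\epsilon^{4/3})$, whereas the mean level spacing is of order $\epsilon$. We then quantize these equations and compare the ordering with the oscillator model. The decoupling uses the first-order corrected Born–Oppenheimer ansatz of adiabatic theory (see [10] and references therein). That theory assumes a smooth, slowly varying potential and an isolated band. Here the density has a sharp edge, and a band is known to be isolated only where it is nearly classically allowed, so the estimates have to be made afresh.

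## 2. Formalism

We set $\hbar$, the atomic mass and the *strong* trap frequency equal to one. Let $x\in\mathbb R^d$ denote the strongly confined coordinates and $y\in\mathbb R^{3-d}$ the weakly confined ones. With $\lambda=\omega_z/\omega_{\rm r}$, a prolate trap has $d=2$, $\epsilon=\lambda$, and an oblate trap has $d=1$, $\epsilon=1/\lambda$.

We absorb the coupling constant into the positive ground state $\psi$, so that the Gross–Pitaevskii equation (GPE) reads

$$
L_-\psi=0,\qquad L_-=-\tfrac12\Delta_y+H-s(y)+\psi^2, \tag{1}
$$

$$
H=\tfrac12(-\Delta_x+|x|^2-d),\qquad s(y)=\delta-\tfrac12\epsilon^2|y|^2 .
$$

Here $\delta=\mu-d/2$ is the chemical potential measured from the zero-point energy of the strong confinement. Small $\delta$ gives a quasi-one- or quasi-two-dimensional condensate, and large $\delta$ the Thomas–Fermi regime. The ground state is unique, satisfies $\psi^2\le\mu$, and decreases with $|x|$.

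In terms of the quasiparticle amplitudes put $\Psi=(F,G)=(u+v,u-v)$. With $L_+=L_-+2\psi^2$, the BdG equations become

$$
M(\omega)\Psi=0,\qquad M(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}. \tag{2}
$$

We fix an arbitrary $\delta>0$, a magnetic quantum number $m$, and a bounded closed frequency interval $I\subset(0,\infty)$, and let $\epsilon\to0$. The constants $c,C$ and those implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on these choices but not on $\epsilon$.

## 3. Symmetries

We work in a sector with given $m$ and given parity $(-1)^p$ in $z$, where $p=0,1$. In a prolate trap $m$ refers to $x$ and $p$ to $y$. In an oblate trap the roles are exchanged. Within a sector, functions depend nontrivially only on $r=|x|$ and $t=|y|$.

The self-adjoint form (2) lets us count modes. Since $\psi>0$, we have $L_-\ge0$ and $L_+>0$. Completing the square shows that $M(\omega)$ has as many negative eigenvalues as $L_--\omega^2L_+^{-1}$. This is the number of eigenvalues of $L_+^{1/2}L_-L_+^{1/2}$ below $\omega^2$, and these are the squared BdG frequencies. Hence

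$$
\mathcal N(\omega):=\#\{\text{modes with frequency}<\omega\}=\#\{\text{negative eigenvalues of }M(\omega)\}. \tag{3}
$$

The zero-frequency solution is counted once, as in [4].

## 4. Classification of Excitations on the Ground State

### 4.1. Families in the uniform limit

We first remove the weak confinement. For $s>0$ let $w=w_s(x)$ be the positive solution of $(H-s+w^2)w=0$, and put $w_s=0$ for $s\le0$. It depends continuously on $s$, and smoothly for $s>0$. Define

$$
T(s,\omega)=\begin{pmatrix}A_+&-\omega\\-\omega&A_-\end{pmatrix},\qquad A_-=H-s+w^2\ge0,\quad A_+=A_-+2w^2, \tag{4}
$$

with eigenvalues $\tau_0\le\tau_1\le\dots$ in the given sector. An eigenvalue $\tau_j=-k^2/2\le0$ means that the uniform condensate carries a wave of frequency $\omega$ and wave number $k$. We need three properties of an eigenvalue $\tau\le0$ and its normalized eigenvector $(F,G)$.

*It decreases with $\omega$.* We have

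$$
\omega\langle F,G\rangle=\langle F,(A_+-\tau)F\rangle=\langle G,(A_--\tau)G\rangle>0, \tag{5}
$$

because equality would force $F=G=0$. Thus $\partial_\omega\tau=-2\langle F,G\rangle<0$.

*It is simple.* We use a sign argument of the kind introduced in [11]. The regular solutions $\phi_\pm$ of $(A_\pm-\tau)\phi_\pm=0$ are positive for $r>0$, since $A_\pm-\tau\ge0$. A degenerate eigenvalue would have an eigenvector with $F/\phi_+\to0$ and $G/\phi_-\to-1$ at $r=0$. Now

$$
\big[r^{d-1}\phi_+^2(F/\phi_+)'\big]'=-2\omega r^{d-1}\phi_+G,
$$

and the same equation holds with $(F,\phi_+)$ and $(G,\phi_-)$ exchanged. Outward integration gives $F>0>G$ for all $r>0$, which contradicts (5).

*For $\tau_j<0$, both $F$ and $G$ have exactly $j$ nodes.* By the argument leading to (3), $\omega^{-2}$ is the $(j+1)$th largest eigenvalue of $(A_--\tau_j)^{-1}(A_+-\tau_j)^{-1}$. A product of Green functions of positive Sturm–Liouville operators is an oscillation kernel, and the $(j+1)$th eigenfunction of such a kernel changes sign exactly $j$ times [12]. The proof in [12] applies Perron's theorem to the compound kernels, and carries over to the half-line because our kernels are square integrable. This treats $G$, and the reversed product treats $F$.

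The first two properties persist slightly above zero by compactness. There is therefore a $\gamma>0$ such that, for $s\le\delta$ and $\omega$ in a neighbourhood of $I$, every eigenvalue below $4\gamma$ lies at least $2\gamma$ from the others and has $\partial_\omega\tau\le-c$.

### 4.2. The trapped ground state

The condensate ends at $s=0$, in a layer where $|s|\lesssim\ell=\epsilon^{2/3}$. To describe the bulk and the layer together, put

$$
b(y)=\Big(\frac{s^2+\ell^2}{1+s^2}\Big)^{1/2}\asymp\min(|s|,1)+\ell .
$$

Then $b\le1$, $s\le Cb$, $|\nabla b|\lesssim\epsilon=\ell^{3/2}$ and $|\nabla^2b|\lesssim b$. Also $b$ changes by a bounded factor over a distance $b^{-1/2}$. We shall show that, uniformly in $x$,

$$
|\partial_y^{\,l}(\psi^2)|\lesssim b\,(\epsilon/b)^l\quad(l=1,2,\dots),\qquad |\psi^2-w_{s(y)}^2|\lesssim\epsilon^2/b^2 . \tag{6}
$$

In particular, first derivatives of the density are $O(\epsilon)$ and all higher ones are $O(\epsilon^{4/3})$. The Harnack and mean-value inequalities used below are the standard elliptic ones [13].

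**Size of $\psi$.** In any box $|x|,\epsilon|y|\le B$, Harnack's inequality gives $\psi(x,y)\asymp\psi(0,y)$. Let $\bar\psi(y)$ be the overlap of $\psi$ with the Gaussian ground state of $H$. Since $\psi$ decreases with $|x|$, we have $\bar\psi\asymp\psi(0,y)$, and projecting (1) gives

$$
-\tfrac12\Delta_y\bar\psi-s\bar\psi+\Gamma(y)\bar\psi^3=0,\qquad\Gamma\asymp1 .
$$

Rescale a ball of radius $b^{-1/2}$ to the unit ball. There $U=\bar\psi/\sqrt b$, with $b$ taken at the centre, satisfies $\Delta U\ge cU^3-CU$. Comparison with a large multiple of $(1-|y|^2)^{-1}$ gives $\bar\psi^2\lesssim b$.

For a lower bound, take a point with $s\ge\Lambda^3\ell$, where $\Lambda$ is a large constant. On the ball of radius $\Lambda/\sqrt s$ about it, $s$ varies by less than half its value. The lowest Dirichlet eigenvalue of $-\frac12\Delta_y-s+\Gamma\bar\psi^2$ on this ball is non-negative because $\bar\psi>0$, while that of $-\frac12\Delta_y$ is $O(s/\Lambda^2)$. Hence $\Gamma\bar\psi^2\ge s/4$ somewhere in the ball. Since $|\Delta_y\bar\psi|\lesssim b\bar\psi$, Harnack's inequality on the scale $b^{-1/2}$ carries this bound to the centre. It also carries it across the remaining layer $-\ell\le s\le\Lambda^3\ell$, whose width is $O(\ell^{-1/2})$.

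Finally, write $\langle x\rangle=(1+|x|^2)^{1/2}$. Outside a large box, $\sqrt b\,e^{-\langle x\rangle-\langle\epsilon y\rangle}$ is a supersolution of (1). We conclude that

$$
\psi\lesssim\sqrt b\,e^{-|x|-\epsilon|y|}\ \text{ everywhere},\qquad \psi^2\ge c_Bb\ \text{ for }|x|\le B,\ s\ge-\ell . \tag{7}
$$

**Positivity.** For a small fixed $\kappa>0$ we have, at each $y$,

$$
\kappa(H-s)+\psi^2\ge cb . \tag{8}
$$

For $s\le-\ell$ this is immediate. Otherwise use $H\ge bH\ge\frac12b(|x|^2-d)$ and $s\le Cb$. These settle the region $|x|>B$ for large $B$, and (7) settles $|x|\le B$ once $\kappa$ is small. It follows that $L_+\ge\kappa L_-+\psi^2\ge cb(y)$.

**Inversion of $L_+$.** Let $\|\cdot\|$ be the $L^2$ norm in $x$, and let $\|\cdot\|_*$ be the sum of the $L^2$ and supremum norms in $x$. For any real $\alpha,\beta$ and $W=b^\alpha\langle\epsilon y\rangle^{-\beta}$, a decaying solution of $L_+e=Y$ obeys

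$$
\|Y\|_*\le W\quad\Longrightarrow\quad\|e\|_*\lesssim W/b . \tag{9}
$$

To prove this we use Agmon's method [14]. Fix $y_0$ and let $D(y)$ be the distance from $y_0$ in the metric $b\,dy^2$. Along a geodesic $|d(b^{3/2})/dD|\lesssim\ell^{3/2}$. Hence $(b/b(y_0))^{\pm1}$, $W/W(y_0)$ and $b(y_0)^{1/2}|y-y_0|$ are bounded by powers of $1+D$.

Put $\eta=\exp(-c_0D)$ with $c_0$ small. The identity

$$
\langle\eta e,L_+\eta e\rangle=\int\eta^2eY+\tfrac12\int|\nabla\eta|^2e^2
$$

and the bound $L_+\ge cb$ give

$$
\int b\,\eta^2\|e\|^2dy\lesssim\int\eta^2W^2b^{-1}dy\lesssim W(y_0)^2\,b(y_0)^{-1-(3-d)/2}.
$$

The mean of $\|e\|^2$ over the ball of radius $b^{-1/2}$ about $y_0$ is therefore $O(W^2/b^2)$. Because $-\frac12\Delta_y\|e\|\le Cb\|e\|+\|Y\|$, the mean-value inequality gives $\|e\|\lesssim W/b$ at $y_0$. Applying it to $-\frac12\Delta|e|\le\mu|e|+|Y|$ on unit balls gives the supremum bound, and (9) follows.

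**Derivatives.** Differentiating (1) $l$ times expresses $L_+\partial_y^l\psi$ as a sum of terms $(\partial s)\partial^{l-1}\psi$, $(\partial^2s)\partial^{l-2}\psi$, and products of three lower derivatives of $\psi$ of total order $l$. Starting from (7), induction with (9) gives

$$
\|\partial_y^l\psi\|_*\lesssim\sqrt b\,(\epsilon/b)^l\langle\epsilon y\rangle^{-\beta}
$$

for every $\beta$, since each source term is at most a constant times $b$ times this expression. This proves the first part of (6).

For the second part, subtract the equations for $\psi$ and $w$:

$$
(A_-+\psi^2+\psi w)(\psi-w)=\tfrac12\Delta_y\psi .
$$

The operator on the left is at least $\kappa A_-+\psi^2\ge cb$, by (8). Together with the mean-value inequality in $x$, this gives $\|\psi-w\|_*\lesssim\epsilon^2b^{-5/2}\lesssim\sqrt b$, which completes (6).

### 4.3. Families in the anisotropic trap

Write $M=-\frac12\Delta_y+T_y$, where $T_y$ is the matrix (4) with $\psi(\cdot,y)$ in place of $w$. Let $U_j(y,\omega)$ be its eigenvalues and $\chi_j$ its normalized eigenvectors, with real radial parts.

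By (6), $T_y$ differs from $T(s(y),\omega)$ by $O(\epsilon^{2/3})$. Wherever $U_j<3\gamma$, it is therefore isolated by a gap $\gamma$ and has $\partial_\omega U_j\le-c$, and $\chi_j$ is within $O(\epsilon^{2/3})$ of the profile of section 4.1. There the first $y$-derivatives of $U_j$ and $\chi_j$ are $O(\epsilon)$, and all higher ones are $O(\epsilon^{4/3})$.

For each of the finitely many $j$ concerned we introduce the scalar operator

$$
h_j(\omega)=-\tfrac12\Delta_y+U_j(y,\omega). \tag{10}
$$

In (10) we level off the potential smoothly and monotonically between the values $2\gamma$ and $3\gamma$, well inside the forbidden region. An eigenvalue of $h_j$ below $\gamma$ decreases with $\omega$ at a rate bounded away from zero, because a fixed fraction of its eigenfunction lies where $U_j\le2\gamma$.

The eigenfunction $a(y)$ of the $(i+1)$th eigenvalue has exactly $i$ nodes in $t>0$. These form planes in a prolate trap and cylinders in an oblate trap. In the notation of [4], the product $a\chi_j$ thus belongs to the family

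$$
f=2i+p+1,\qquad n_{\rm r}=j .
$$

We define the *family frequency* $\omega(f,n_{\rm r})$ as the value of $\omega$ at which this eigenvalue vanishes. Let $\mathcal N_0(\omega)$ be the number of negative eigenvalues of $h=\bigoplus_jh_j(\omega)$. The classification consists of two statements.

**(i) Labels.** *For $\omega\in I$,*

$$
\mathcal N_0(\omega-C\epsilon^{4/3})\le\mathcal N(\omega)\le\mathcal N_0(\omega+C\epsilon^{4/3}). \tag{11}
$$

*Thus BdG frequencies and family frequencies in $I$ correspond one to one, rank by rank, with differences $O(\epsilon^{4/3})$.*

**(ii) Shapes.** *Let $\epsilon^{4/3}\ll D\le\epsilon$. If only one family frequency lies within $D$ of the frequency of a normalized mode, then in the $L^2$ norm*

$$
\Psi=a(y)\chi_{n_{\rm r}}(x,y)+O(\epsilon^{4/3}/D), \tag{12}
$$

*where $a$ is the corresponding eigenfunction of (10). If there are several, the same holds with a combination of their products.*

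The proof uses the following standard fact. If $A\ge E+D$ and $B\le E$ are self-adjoint and $AX-XB=Y$, then

$$
\|X\|\le\|Y\|/D, \tag{13}
$$

because $X=\int_0^\infty e^{-\sigma A}Ye^{\sigma B}d\sigma$. We call a state *low* if it lies in the spectral subspace of $M$, or of $h$, below $\gamma/4$. For low states, $y$-derivatives up to second order are bounded by a constant times the norm.

**Forbidden branches carry little weight.** Let $q$ be a smooth function that rises from 0 at $\gamma/2$ to 1 at $\gamma$, and put $Q=q(T_y)$. The operator $A=-\frac12\Delta_y+\max(T_y,\gamma/2)$ is at least $\gamma/2$, and

$$
AQ-QM=[-\tfrac12\Delta_y,Q].
$$

The right side is $O(\epsilon)$ on low states. By (13), $Q\Psi$ is $O(\epsilon)$, and hence so is $AQ\Psi$. Therefore

$$
\|Q\Psi\|+\|\nabla_yQ\Psi\|\lesssim\epsilon\|\Psi\| \tag{14}
$$

for low $\Psi$, the norms now being over all space. The same argument applies to $q(U_j)a_j$ for low states $(a_j)$ of $h$.

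**An approximate intertwiner.** Since $\nabla\chi_j$ is orthogonal to $\chi_j$, we may define $\zeta_j=(T_y-U_j)^{-1}\nabla\chi_j$, taken orthogonal to $\chi_j$. It is $O(\epsilon)$, and its derivatives are $O(\epsilon^{4/3})$. Where $U_j\le2\gamma$, direct calculation gives

$$
\begin{aligned}
M(\chi_ja)&=\chi_jh_ja-\nabla\chi_j\cdot\nabla a-\tfrac12a\,\Delta\chi_j,\\
M(\zeta_j\cdot\nabla a)&=\zeta_j\cdot\nabla(h_ja)+\nabla\chi_j\cdot\nabla a-(\zeta_j\cdot\nabla U_j)a-\nabla\zeta_j:\nabla^2a-\tfrac12\Delta\zeta_j\cdot\nabla a ,
\end{aligned}
$$

all derivatives being in $y$. The terms of order $\epsilon$ cancel in the sum.

Let $\vartheta_j$ be a smooth function of $U_j$ that falls from 1 at $\gamma$ to 0 at $2\gamma$, and set

$$
J(a_j)=\sum_j\big[\chi_j\vartheta_ja_j+\zeta_j\cdot\nabla(\vartheta_ja_j)\big].
$$

Then

$$
MJ-Jh=-\sum_j\chi_j\nabla\vartheta_j\cdot\nabla+O(\epsilon^{4/3}). \tag{15}
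$$

The remainder is a second-order differential operator in $y$ whose coefficients, with all their derivatives, are $O(\epsilon^{4/3})$.

Now $\nabla\vartheta_j$ is $O(\epsilon)$ and is supported where $q(U_j)=1$. By (14), the first term in (15) is $O(\epsilon^2)$ on low states of $h$, and its adjoint is $O(\epsilon^2)$ on low states of $M$. Hence both $MJ-Jh$ and $hJ^\dagger-J^\dagger M$ are $O(\epsilon^{4/3})$ on low states. Equation (14) also shows that $J$ and $J^\dagger$ preserve the norms of low states up to a factor $1+O(\epsilon)$, and that

$$
\Psi=\sum_j\chi_j\vartheta_j(J^\dagger\Psi)_j+O(\epsilon)\|\Psi\| . \tag{16}
$$

**Comparison of the spectra.** Take $E$ near zero. Let $P$ project onto the spectrum of $h$ below $E$, and $P'$ onto that of $M$ above $E+C\epsilon^{4/3}$. For large $C$, (13) gives $\|P'JP\|\le\frac12$, so $(1-P')J$ is injective on the range of $P$. Thus $M$ has at least as many eigenvalues up to $E+C\epsilon^{4/3}$ as $h$ has below $E$.

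The same argument with $J^\dagger$ gives the converse. The eigenvalues of $h$ near zero decrease with $\omega$ at a rate at least $c$, so a shift in $E$ can be exchanged for a proportional shift in $\omega$. With (3) this proves (11).

Finally, if $M\Psi=0$ then $\|hJ^\dagger\Psi\|\lesssim\epsilon^{4/3}$. The part of $J^\dagger\Psi$ belonging to eigenvalues of $h$ outside $[-cD,cD]$ is therefore $O(\epsilon^{4/3}/D)$. Each eigenvalue inside that interval belongs to a family frequency within $D$ of $\omega$. Together with (16) this proves (12).

## 5. Ordering of Quasiparticle Eigenfrequencies

### 5.1. Quantization of the full solutions

The ordering can be expressed through the uniform condensate alone. Define

$$
S_j(\omega)=\frac2\pi\int_0^\infty k_j\big(\delta-\tfrac12Z^2,\omega\big)\,dZ,\qquad k_j=\sqrt{\max(-2\tau_j,0)} . \tag{17}
$$

Since $U_j-\tau_j\to0$ uniformly, the one-dimensional Weyl law shows that $h_j$ has $S_j/2\epsilon+o(1/\epsilon)$ negative eigenvalues. By (11), in each sector

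$$
\mathcal N(\omega)=\frac1{2\epsilon}\sum_jS_j(\omega)+o(1/\epsilon). \tag{18}
$$

Individual levels can also be located. Call $\omega$ *regular* for branch $j$ if the allowed range $\{s\le\delta:\tau_j<0\}$ is an interval $(s_*,\delta]$ with $s_*\ne0$ and $\partial_s\tau_j(s_*)\ne0$. Let $\omega_j(s)$ be the frequency at which $\tau_j(s,\omega)$ turns negative. Every $\omega>\max_{0\le s\le\delta}\omega_j(s)$ is regular, since the turning point then lies where $w=0$ and $\partial_s\tau_j=-1$.

*On any closed interval of regular frequencies, the modes of branch $n_{\rm r}$ satisfy*

$$
S_{n_{\rm r}}(\omega)=o(\epsilon)+\epsilon\times
\begin{cases}f-\tfrac12&\text{(prolate)},\\ f+|m|-p&\text{(oblate)}.\end{cases} \tag{19}
$$

To derive (19), multiply $a$ by $t^{1-d/2}$. The equation $h_ja=0$ becomes

$$
a''+\big[k^2-(\nu^2-\tfrac14)t^{-2}\big]a=0,\qquad k^2=-2U_j,
$$

with $\nu=p-\frac12$ (prolate) or $\nu=|m|$ (oblate). We match three approximations.

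- For $t\le\epsilon^{-1/4}$ the solution is $\sqrt t\,J_\nu(k(0)t)$, up to an error $O(\epsilon^{1/2})$.
- Within $\Lambda\epsilon^{-1/3}$ of the turning point it tends, after rescaling, to the decaying Airy function.
- In between, the error of the WKB solution is bounded by $C\int(|U_j''|k^{-3}+U_j'^2k^{-5}+k^{-1}t^{-2})\,dt$ [15]. By (6), $|U_j'|\lesssim\epsilon$ and $|U_j''|\lesssim\epsilon^2/b$, so this is $O(\epsilon^{1/4}+\Lambda^{-3/2})$.

Letting $\epsilon\to0$ and then $\Lambda\to\infty$ gives $(2/\pi)\int k\,dt=2i+\nu+1+o(1)$. Replacing $U_j$ by $\tau_j$ changes the integral by $O(\int\epsilon^2b^{-2}dt)+O(\epsilon)=O(\epsilon^{1/3})$. Finally, $S_j$ is Lipschitz at regular frequencies, so the error in (11) is negligible. This proves (19), and shows that neighbouring levels of the branch are at least $c\epsilon$ apart.

From now on we consider the $m=0$ modes of a prolate trap and the even modes of an oblate trap. For these, $\omega_0(s)=0$ when $s\ge0$ (see (21) below), so every frequency is regular for $j=0$. The first $n_{\rm r}=1$ frequency tends to the threshold

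$$
\Omega=\min_{0\le s\le\delta}\omega_1(s).
$$

On any closed interval in $(0,\Omega)$, statements (i) and (ii) therefore show that every mode is an $(f,0)$ mode, up to an error $O(\epsilon^{1/3})$. The modes occur in order of increasing $f$, with alternating parity in the prolate case. This is the sequence observed numerically in [4].

### 5.2. Comparison with harmonic oscillator solutions

If the condensate is omitted, then $S_j=\omega+\delta-E_j$, where $E_j$ is the eigenvalue of $H$, and $\delta=(3-d)\epsilon/2$. Equation (19) then reproduces the oscillator levels of [4] exactly.

That model places about $2/\lambda$ modes (prolate, both parities) or $\lambda$ modes (oblate, even parity) below the $(1,1)$ mode. By (18), the true number $N^{(f,0)}$ satisfies, in both geometries,

$$
\lim_{\epsilon\to0}\frac{N^{(f,0)}}{N^{(f,0)}_{\rm osc}}=\mathcal R(\delta)=\tfrac12S_0(\Omega). \tag{20}
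$$

We now show that *$\mathcal R(\delta)>1$ for every $\delta>0$, and that $\mathcal R\to1$ as $\delta\to0$.*

For $s>0$, take trial functions $F$ and $G$ proportional to $w$. The equation for $w$ gives $\int w^4\le s\int w^2$, and hence

$$
\tau_0\le s-\sqrt{s^2+\omega^2}\quad(s>0),\qquad\tau_0=-s-\omega\quad(s\le0). \tag{21}
$$

Insert these in (17) and integrate over $Z$ at fixed $e=k^2/2$. With $(\cdot)_+$ denoting the positive part, this gives $S_0\ge S^-$, where

$$
S^-(\omega,\delta)=\frac2\pi\int_0^\omega\Bigg[\sqrt{\frac{\delta+\omega-e}{e}}-\frac{\sqrt{(e^2+2\delta e-\omega^2)_+}}{\sqrt2\,e}\Bigg]de .
$$

We have $S^-(\omega,0)=\omega$. With $z=\sqrt{\delta/\omega}$,

$$
\frac{\partial S^-}{\partial\delta}=\frac2\pi\Big[\arctan\frac1z-\frac1{\sqrt2}\,{\rm artanh}\frac{\sqrt2z}{1+z^2}\Big]=\frac4\pi\int_z^\infty\frac{du}{(1+u^2)(1+u^4)} .
$$

The last expression is positive and at least $1-4z/\pi$. Thus $S^-$ increases strictly with $\delta$. Using also $\tau_0\ge-s-\omega$, we obtain

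$$
\omega+\delta-\frac{8\,\delta^{3/2}}{3\pi\sqrt\omega}\le S^-\le S_0\le\omega+\delta . \tag{22}
$$

It remains to locate the threshold.

**Prolate case.** Rescaling the equation for $w$ shows that

$$
F=-(w+x\cdot\nabla w),\qquad G=(|x|^2-s-1)w
$$

is a null vector of $T(s,2)$ for every $s>0$. This is the breathing mode of Pitaevskii and Rosch [16]. The zero eigenvalue is simple, and at $s=0$ it is $\tau_1$, so it is $\tau_1$ for all $s\ge0$. Hence $\Omega=2$ and $S_0(\Omega)\ge S^-(2,\delta)>2$. Moreover $\mathcal R=1+\delta/2+O(\delta^{3/2})$ by (22).

**Oblate case.** Here $\omega_1(s)$ is the one-dimensional breathing frequency, known to pass from 2 to $\sqrt3$ [17]. We need a bound on it.

Put $G=w\theta$, $\varphi=-\ln w$ and $\mathcal A=w^{-1}A_-w=-\frac12\partial_x^2+\varphi'\partial_x$. The mode equation is $\omega^2\theta=\mathcal A^2\theta-(w^2\theta')'$. Differentiating the equation for $w$ gives $\mathcal A\varphi'=x+(w^2)'$, and we also have $\partial_x\mathcal A=(\mathcal A+\varphi'')\partial_x$. With these identities, the odd function $X=\theta'$ satisfies

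$$
\omega^2X=X+\mathcal A^2X-2w^{-2}(PX')',\qquad P=\tfrac12w^2(\varphi''+w^2)=\int_x^\infty x'w^2dx'>0 .
$$

For odd $X$ we have $\int PX'^2-\int w^2X^2=\int Px^2[(X/x)']^2\ge0$. Also $\mathcal A\ge(1-s)_+$ on odd functions. These give a lower bound, and the trial function $X=x$ gives an upper bound:

$$
3+(1-s)_+^2\le\omega_1(s)^2\le3+\frac{\int w'^2dx}{\int x^2w^2dx}. \tag{23}
$$

For $\delta\le1$ it follows that $2\ge\Omega\ge2-\delta/2+3\delta^2/16$. Since $8/(3^{5/4}\pi)<0.645$, equation (22) yields

$$
S_0(\Omega)-2\ge\delta\big(\tfrac12-0.645\sqrt\delta+\tfrac3{16}\delta\big)>0 .
$$

For $\delta\ge1$, monotonicity gives $S_0(\Omega)\ge S^-(\sqrt3,1)>2.08$. Thus $\mathcal R>1$ in all cases, and $\mathcal R\to1$ as $\delta\to0$ by (22).

In terms of the non-linearity parameter $C$ of [4], normalization of $\psi$ shows that $\delta$ is fixed asymptotically by $C\lambda$ in a prolate trap and by $C\lambda^{-3/2}$ in an oblate one. At equal $C$ and equal large anisotropy the second combination is the smaller. This accounts qualitatively for the better agreement found there in oblate traps.

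### 5.3. Thomas–Fermi limit

We finally let $\delta\to\infty$ in (20). Write $R^2=2s+d$, $\xi=|x|/R$ and $w^2=\frac12R^2\varrho(\xi)$. As $s\to\infty$, $\varrho$ tends to $(1-\xi^2)_+$ uniformly, and with its first derivative on compact subsets of $\xi<1$ [18, 19]. The ratio of kinetic to potential energy in (23) then vanishes, so $\Omega\to\sqrt3$ in the oblate case.

The lowest hydrodynamic branch (compare [5]) is given by

$$
2\varpi(K)^2=\min_\Theta\frac{\int(1-\xi^2)(|\nabla\Theta|^2+K^2\Theta^2)}{\int\Theta^2}, \tag{24}
$$

with integrals over the unit ball of $\mathbb R^d$. Let $K(\omega)$ be the inverse of the increasing function $\varpi$. We first evaluate it at the two thresholds, and then show that $Rk_0\to K(\omega)$.

**Prolate case.** Put $\beta=K^2/8$ and expand in Legendre polynomials of $2\xi^2-1$. Then $\varpi^2/2$ is the lowest eigenvalue of a tridiagonal matrix with diagonal elements $l(l+1)+\beta$ and squared off-diagonal elements $\beta^2(l+1)^2/[(2l+1)(2l+3)]$. The condition $\varpi=2$ is

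$$
\beta-2=\cfrac{\beta^2/3}{\beta-\cfrac{4\beta^2/15}{\beta+4-\cfrac{9\beta^2/35}{\beta+10-\cdots}}}\,.
$$

The left side minus the right is $-0.007$ at $K=5.07$ and $+0.008$ at $K=5.09$, so $K(2)\approx5.08$.

**Oblate case.** Put $\beta=K^2$ and expand in even Legendre polynomials of $\xi$. The condition $\varpi=\sqrt3$ is

$$
\tfrac23\beta-6=\cfrac{4\beta^2/45}{\frac{10}{21}\beta-\cfrac{16\beta^2/245}{14+\frac{38}{77}\beta-\cfrac{100\beta^2/1573}{36+\frac{82}{165}\beta-\cdots}}}\,.
$$

The difference is $-0.013$ at $K=3.60$ and $+0.019$ at $K=3.61$, so $K(\sqrt3)\approx3.60$.

In both cases the omitted terms change the differences by less than $10^{-3}$. All denominators are positive, so the root belongs to the lowest eigenvalue.

**Lower bound on $k_0$.** Let $K<K(\omega)$, and let $\Theta$ be the minimizer in (24), extended smoothly with compact support. Let $\Theta_1$ approximate it and vanish near and beyond $\xi=1$. For $G=w\Theta$ and $F=\omega\Theta_1/2w$, the expectation of $T+K^2/2R^2$, divided by $R^d$, tends to

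$$
\tfrac14\int(1-\xi^2)(|\nabla\Theta|^2+K^2\Theta^2)+\tfrac12\omega^2\int(\Theta_1^2-2\Theta\Theta_1)<0 .
$$

Hence $Rk_0>K$ for large $s$.

**Upper bound on $k_0$.** Let $\omega$ be near the threshold and $K$ slightly above $K(\omega)$. Differentiating the equation for $w$ gives

$$
\big[A_++(d-1)/2r^2\big](-w')=rw .
$$

Since $-w'>0$, it follows that $A_+\ge rw/(-w')-(d-1)/2r^2$ on functions supported away from the origin. For $\xi\ge\frac14$ the last term is absorbed by $K^2/2R^2$, because $K>4$ when $d=2$. Near the origin we use $A_+\ge2w^2$ instead.

The two bounds agree asymptotically on $\frac14\le\xi\le\frac12$, where they are of order $R^2$. Joining them by a partition of unity costs only $O(R^{-2})$, so

$$
A_++\frac{K^2}{2R^2}\ge(1-o(1))\frac{4w^2}{g},\qquad g=\begin{cases}2,&\xi<\frac12,\\-\varrho'/\xi,&\xi\ge\frac12.\end{cases}
$$

Put $G=w\theta$ and complete the square in $F$. Then $T+K^2/2R^2\ge0$ provided that, for some fixed $\omega'>\omega$,

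$$
\int\varrho\,(|\nabla\theta|^2+K^2\theta^2)\ge\omega'^2\int g\,\theta^2 .
$$

For this it suffices to find a positive $\Theta$ with $-\nabla\cdot(\varrho\nabla\Theta)+K^2\varrho\Theta\ge\omega'^2g\Theta$.

Choose $\omega<\omega'<\varpi(K)$. For $\xi\le\xi_0<1$ take the minimizer of (24). The inequality holds there for large $s$, since its left side tends to $2\varpi^2\Theta$ and $g\to2$. For $\xi>\xi_0$ continue $\Theta$, with continuous derivative, as a multiple of $\xi^\alpha$. Regularity of the minimizer at $\xi=1$ requires $\Theta'/\Theta=\varpi^2$ there, so $\alpha\to\varpi^2$ as $\xi_0\to1$. The left side divided by $\Theta$ is now

$$
\alpha g+\varrho\,[K^2-\alpha(\alpha+d-2)/\xi^2].
$$

For $\xi_0$ near 1 this is at least $\omega'^2g$, because $5.07^2>16$ for $d=2$ and $3.60^2>6$ for $d=1$. Hence $Rk_0\le K$ for large $s$.

We have shown that $k_0\sim K(\omega)/\sqrt{2s}$. Consequently

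$$
S_0=\frac{\sqrt2}{\pi}\int_{-\omega}^{\delta}\frac{k_0\,ds}{\sqrt{\delta-s}}\longrightarrow K(\omega).
$$

Since $S_0$ increases with $\omega$ and $K(\omega)$ is continuous, we may let $\omega=\Omega$ vary with $\delta$. This gives

$$
\mathcal R(\infty)\approx2.54\quad\text{(prolate)},\qquad\mathcal R(\infty)\approx1.80\quad\text{(oblate)}. \tag{25}
$$

The sequence of $(f,0)$ modes thus has length about $5.08/\lambda$ or $1.80\lambda$.

As an independent check, table I of [2] lists five even $m=0$ hydrodynamic modes below the first radial mode for $\lambda=\sqrt8$, counting the zero mode. Even at this modest anisotropy our result gives $1.80\lambda=5.1$, whereas the oscillator model gives three.

## 6. Discussion

We have shown that in highly anisotropic traps the family numbers $(f,n_{\rm r})$ are asymptotically good quantum numbers of the full BdG equations, at every repulsive interaction strength. Equation (11) assigns them to all modes in any fixed frequency interval away from zero, and (12) shows that the modes have the corresponding shapes. The ordering follows from (18) and (19), which require only the dispersion curves of the uniform condensate. The oscillator model of [4] is the limit $\delta\to0$ of this rule. For every $\delta>0$ it gives too few modes before the first radial one, and its success in oblate traps does not survive into the Thomas–Fermi regime.

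These results are asymptotic in the anisotropy, with constants that we have not evaluated, and the limit $\delta\to\infty$ is taken after $\epsilon\to0$. Modes far below the strong trap frequency are included in the counts but are not labelled individually. Where two family frequencies agree to within $O(\epsilon^{4/3})$, the shape is determined only up to a mixture of the two. Whether a complete classification by shape exists at moderate anisotropy and intermediate interaction remains open.
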